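# Rigorous Low-Temperature Solution of the Superdipole Liquid: Master Curve, Exponent Bound and Excess Wing of the Dielectric Primary Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the superdipole model of Huang, Wang and Riande, the α-relaxation of a supercooled polar liquid follows from an infinite set of nonlinear self-consistent equations, which they treated with a variational approximation. We prove that these equations have exactly one solution, give an iteration that converges to it geometrically, and determine its low-temperature limit. We find that: (1) the barrier of a string saturates at a sharp critical length, which fixes the super-Arrhenius relaxation time up to an Arrhenius factor; (2) the loss converges to a master curve, so time-temperature superposition becomes exact; (3) this curve falls as $\omega^{-\beta}$ at high frequency, with $1/2<\beta<1$ for all model parameters; and (4) the strings below the critical length form an excess wing of finite weight and explicit shape.

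## I. INTRODUCTION

A theory of the α-relaxation has to explain both the position and the shape of the loss peak. Dielectric experiments show that: (1) the relaxation time grows faster than the Arrhenius law on cooling [1]; (2) the peak is asymmetric, with a flank $\omega^{-\beta}$ whose exponent is often near 1/2, especially when time-temperature superposition holds [2], and is larger in strongly polar liquids [3]; and (3) a flatter excess wing appears at higher frequency [1]. The origin of the value 1/2 is still debated [4].

Several theories trace the asymmetry to fast regions that accelerate slow ones. Xia and Wolynes [5] represented this effect by a cutoff imposed on the barrier distribution. Scalliet, Guiselin and Berthier [6] obtained asymmetric, winged spectra from a facilitated trap model, using simulations and an approximate analysis.

In the superdipole (SD) model of Huang, Wang and Riande [7] the same effect is expressed by closed equations, in which the barrier of each molecular string depends on the relaxation times of all the others. Those authors reported that direct numerical solution failed for mean lengths above 10, and used a two-parameter variational approximation to fit glycerol. Later work on the model studied mainly the internal modes of a string [8,9]. Ref. 8 also states the form $\ln\tau_\alpha=[A+Be^{C/T}]/T$, of the Waterton-MYEGA type [10], without a derivation or a value for the coefficient. To our knowledge, the uniqueness of the solution, its limiting line shape and its high-frequency exponent have all remained undetermined.

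Here we settle these questions. Sec. II recalls the model. Sec. III states the results, which are proved in the Appendices. Sec. IV relates them to experiments and to other theories.

## II. MODEL

We take Eqs.1-4 from Ref. 7 and set $k_B=1$. The parameters are the positive energies $V_0,V_1,\bar V_2$, the attempt frequency $\nu_0$, the directional angle $0<\theta\le\pi/2$ and the effective coordination number $z_e\ge0$. Put $k=z_e+1$, $n_0=e^{V_1/T}/2$, $\epsilon=1/n_0$ and $x_n=n\epsilon$. A dipole belongs to a string of $n$ molecules with the Schulz weight

$$g_n=\epsilon\,g(x_n),\qquad g(x)=x^{k-1}e^{-x}/\Gamma(k).\tag{1}$$

An isolated string relaxes in the time

$$\tau_G(1)=\nu_0^{-1}e^{V_0/T},\qquad \tau_G(n)=\nu_0^{-1}e^{(V_0+2V_1)/T}\,\frac{n-1}{2}\quad(n\ge2).\tag{2}$$

In the SD liquid it must also cross a barrier $V_E(n)$ produced by the neighbors that have not yet relaxed. With $\varphi(v)=(1-e^{-v})/v$,

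$$\tau_L(n)=\tau_G(n)e^{V_E(n)/T},\qquad V_E(n)=n^*\bar V_2\eta^2\sum_{j\ge1}g_j\,\varphi\!\left(\frac{\tau_L(n)}{\tau_L(j)}\right).\tag{3}$$

Here $\eta$ is the largest root of $\eta=\tanh(\eta\bar V_2/T)$, $n^*=2n/(C_n+1)$, and $C_n=n^{-1}\sum_{i,j=1}^n(\cos\theta)^{|i-j|}$. The dielectric loss, divided by the relaxation strength $\chi_0$, is

$$\frac{\chi''(\omega)}{\chi_0}=\sum_n w_n\frac{\omega\tau_L(n)}{1+\omega^2\tau_L(n)^2},\qquad w_n=\frac{g_nC_nn^{1/5}}{\sum_j g_jC_jj^{1/5}}.\tag{4}$$

Let $t_n=\ln\nu_0\tau_L(n)$, $\ell_n=\ln\nu_0\tau_G(n)$, $J_n=n^*\bar V_2\eta^2/T$ and $\Phi(u)=\varphi(e^u)$. Then Eq.3 reads

$$t_n=\ell_n+J_nW_t(t_n),\qquad W_t(u)=\sum_jg_j\Phi(u-t_j).\tag{5}$$

The function $\Phi$ decreases, $e^u\Phi(u)$ increases to 1, and $|\Phi(u)-\mathbf 1_{u<0}|\le e^{-|u|}$.

Since $C_n=(1+\cos\theta)/(1-\cos\theta)+O(1/n)$, we have as $T\to0$, uniformly in $n$,

$$J_n=L[x_n+O(\epsilon)],\qquad \ell_n=\ln n+O(1/T),\qquad L\equiv(1-\cos\theta)\bar V_2\eta^2n_0/T.\tag{6}$$

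Both $L\epsilon$ and $\ln n_0$ are of exact order $1/T$. Constants $c$, $C$ and those implied by $O(\cdot)$ may depend on the model parameters. They never depend on $n$, and they depend on $T$ only in Appendix I.

## III. MODEL SOLUTIONS AND RESULTS

### III-1. Solution at Any Temperature

Start from $t^{(0)}=\ell$. Given $t^{(i)}$, let $t_n^{(i+1)}$ be the unique root $u$ of the scalar equation $u=\ell_n+J_nW_{t^{(i)}}(u)$.

**Theorem 1** (Appendix I). *For every $T>0$, Eq.5 has exactly one solution. The number $B=\sup_nV_E(n)/T$ is finite, and*

$$0\le t_n-t_n^{(i)}\le B\left(\frac{B}{1+B}\right)^i.\tag{7}$$

*Any trial sequence $\tilde t$, with residual $r_n=\ell_n+J_nW_{\tilde t}(\tilde t_n)-\tilde t_n$, satisfies*

$$\inf_jr_j\le t_n-\tilde t_n\le\sup_jr_j.\tag{8}$$

*If $e^{2V_1/T}\ge2$, then $t_n$ is nondecreasing in $n$.*

Eq.7 removes the convergence problem met in Ref. 7, and Eq.8 supplies an error bar for any approximation.

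### III-2. Standing Front in Logarithmic Time

Let $Z=\ln(\xi_1/\xi_2)$, where $\xi_1$ is a unit exponential variable and $\xi_2$ is independent and uniform on $(0,1)$. Then $P(Z>u)=\Phi(u)$, the density of $Z$ is positive everywhere, and

$$M(\lambda)\equiv\langle e^{-\lambda Z}\rangle=\frac{\Gamma(1-\lambda)}{1+\lambda}\quad(|\mathrm{Re}\,\lambda|<1),\qquad\langle Z\rangle=1-\gamma_E>0,\tag{9}$$

where $\gamma_E$ is Euler's constant.

Write $KS(u)=\langle S(u-Z)\rangle$. Let $S_T(u)=\sum_{t_n>u}g_n$ be the weight of the strings slower than $u$. Then $W_t=KS_T$, and because this function decreases,

$$t_n>u\iff\ell_n+J_n\,KS_T(u)>u.\tag{10}$$

We need three functions of the reduced length:

$$G(x)=\int_x^\infty g(x')\,dx',\qquad Y(x)=xG(x),\qquad h(x)=\frac{xg(x)}{G(x)}.\tag{11}$$

From

$$\frac1{h(x)}=\int_1^\infty v^{k-1}e^{-x(v-1)}dv=\frac1x\int_0^\infty\Big(1+\frac vx\Big)^{k-1}e^{-v}dv\tag{12}$$

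we see that $h$ increases strictly from 0 to $\infty$, that $h(x)/x$ is nondecreasing, and that $h(k)\ge1$. As $Y'=G(1-h)$, the function $Y$ increases up to a single maximum at some $x_*\le k$ and then decreases.

Put $f_y(v)=G(y/v)$ and $f_y(0)=0$. We call $S$ a *front with critical length* $x_c\in(0,x_*]$ if it is nonincreasing and

$$S=f_{Y(x_c)}(KS),\qquad S(-\infty)=G(x_c),\qquad S(+\infty)=0.\tag{13}$$

A front is continuous and strictly decreasing, because $KS$ is. We fix its position by $S(0)=G(k+1)$. For $x>x_c$ we define the reduced logarithmic time $s(x)$ by $S(s(x))=G(x)$. It is increasing, and Eq.13 becomes

$$KS(s(x))=\int_{x_c}^\infty g(x')\,\Phi\big(s(x)-s(x')\big)\,dx'=\frac{Y(x_c)}{x}.\tag{14}$$

The only parameter left is $k$.

**Theorem 2** (Appendices II and III). *For each $k\ge1$ there is exactly one critical length $x_c$ and, up to translation, exactly one front. Moreover $h(x_c)<3/(2\sqrt\pi)$. The equation*

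$$\frac{\Gamma(1-\beta)}{1+\beta}=\frac{1}{h(x_c)}\tag{15}$$

*has a unique root in $(0,1)$. This root satisfies $\beta>1/2$, increases strictly with $k$, and tends to 1 as $k\to\infty$. For some constants $c_1,c_2>0$,*

$$e^{s(x)}\sim c_1(x-x_c)^{1/\beta}\quad(x\downarrow x_c),\qquad e^{s(x)}\sim c_2x\quad(x\to\infty).\tag{16}$$

*The critical length also obeys*

$$\frac12<\frac{x_c}{G(x_c)}\int_{x_c}^\infty\frac{g(x)}{x}\,dx\le\frac23.\tag{17}$$

The value 1/2 comes from comparing the front with the spectrum of the Kohlrausch function $e^{-\sqrt t}$.

As an example, take the Flory distribution, $k=2$, for which $h(x)=x^2/(1+x)$. The bound on $h(x_c)$ and Eq.17 give $1<x_c<1.44$, so $0.73<Y(x_c)<0.84$. Since $h(x_c)>1/2$ and $M(3/4)>2$, we also have $1/2<\beta<3/4$.

Eq.13 resembles the bistable wave problem studied by Lui [11]. Here, however, the speed must be zero, the nonlinearity contains the unknown $x_c$, and the stability of the upper state, $h(x_c)<1$, has to be proved.

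### III-3. Model Results

Let $\tau_\alpha=\tau_L(\lceil(k+1)n_0\rceil)$ and $w(x)=x^{k-4/5}e^{-x}/\Gamma(k+1/5)$.

**Theorem 3** (Appendix IV). *The following hold as $T\to0$.*

*(1) Barriers and relaxation time. Uniformly in $n\ge1$,*

$$V_E(n)=(1-\cos\theta)\bar V_2\eta^2\,n_0\,Y\big(\min(n/n_0,x_c)\big)+O(1).\tag{18}$$

*In particular,*

$$\ln\nu_0\tau_\alpha=\frac{(1-\cos\theta)Y(x_c)\bar V_2\eta^2}{2T}\,e^{V_1/T}+O(1/T).\tag{19}$$

*(2) Superposition. Uniformly in $\Omega>0$,*

$$\frac{\chi''(\Omega/\tau_\alpha)}{\chi_0}\to X(\Omega)=\int_{x_c}^\infty w(x)\frac{\Omega e^{s(x)}}{1+\Omega^2e^{2s(x)}}\,dx.\tag{20}$$

*For some $c_3,c_4>0$, $X(\Omega)\sim c_3\Omega$ as $\Omega\to0$ and $X(\Omega)\sim c_4\Omega^{-\beta}$ as $\Omega\to\infty$.*

*(3) Excess wing. Let $\omega(x)=\nu_0e^{-LY(x)}$. For $0<x'<x''<x_c$,*

$$\frac2\pi\int_{\omega(x'')}^{\omega(x')}\frac{\chi''(\omega)}{\chi_0}\frac{d\omega}{\omega}\to\int_{x'}^{x''}w(x)\,dx.\tag{21}$$

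The leading term of Eq.18 grows like $e^{V_1/T}$, while the error stays bounded. The convergence in Eq.20 is uniform and $X$ vanishes at both ends, so the inverse frequency of the loss maximum is within a bounded factor of $\tau_\alpha$. It therefore obeys Eq.19 too.

## IV. COMPARISON WITH EXPERIMENTS AND DISCUSSION

The approximate spectra of Ref. 7 broaden on cooling. Eq.20 shows that the broadening of the peak saturates, although the spread of the barriers diverges. The limiting shape depends on $z_e$ alone, and no choice of parameters gives a limiting exponent $\beta\le1/2$. This is a testable restriction on the model. It is compatible with the finding that $\beta$ is close to 1/2 in weakly polar liquids and larger in strongly polar ones [2-4]. It does not explain why so many liquids lie near the bound, and we do not claim that 1/2 is the best constant.

Eq.18 has a simple reading. A string with $x<x_c$ is held only by the fraction $G(x)$ of its neighbors that are longer than itself, so its barrier is proportional to $xG(x)$. All longer strings lock onto one time scale. The barrier distribution is thus a continuous part terminated by a delta function. This is the form assumed by Xia and Wolynes [5]. In the SD model it is derived, the cutoff is selected by Eq.13, and the delta function is resolved into the profile $s(x)$.

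By Eq.21, the mean reduced loss near $\omega(x)$ is asymptotically

$$\frac{\pi}{2L}\,\frac{w(x)}{G(x)[1-h(x)]},\qquad0<x<x_c.$$

This wing has height of order $1/L$ and covers a range of order $L$ in $\ln\omega$. Its weight tends to $\int_0^{x_c}w\,dx>0$. Ref. 7 attributed the wing to the omitted secondary modes, with an estimated weight of order $1/n_0$. At low temperature the main modes alone produce a stronger wing, by a mechanism qualitatively like that of Ref. 6. The frequency average in Eq.21 is needed because $n$ is discrete.

The theorems concern the mean-field Eqs.1-4. They do not justify the derivation of those equations from the molecular Hamiltonian. Theorem 3 is also asymptotic. The glycerol parameters of Ref. 7 give only $L\approx4.7$ at 195 K, where flank and wing need not be well separated. The Cole-Davidson exponent 0.58 fitted there should therefore not be identified with $\beta$. We have made no new fit to data.

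## APPENDIX I

We prove Theorem 1 at fixed $T$.

*Existence.* The iteration preserves order, and its iterates satisfy $\ell_n\le t_n^{(i)}\le\ell_n+Cn$. They therefore increase to a limit, which solves Eq.5 by dominated convergence.

*Bounded barriers.* Call $p$ a subsolution if $p_n\le\ell_n+J_nW_p(p_n)$ for all $n$, and a supersolution if the reverse holds. For a subsolution, $b_n=p_n-\ell_n\le Cn$.

We use $\Phi(u)\le e^{-\delta u}$, valid for $0\le\delta\le1$. For small $\delta>0$ the sum $\sum g_je^{\delta p_j}$ converges, so $b_ne^{\delta b_n}\le Cn$. Hence $e^{p_n}$ grows at most polynomially and $\sum g_je^{p_j}$ converges. Taking $\delta=1$ now gives $b_ne^{b_n}\le CJ_ne^{-\ell_n}\le C$. Thus $\sup b_n<\infty$.

*A contraction estimate.* Let $p,q$ be sequences with $p\le q+D$, where $D\ge0$. Suppose that

$$u\le\ell_n+J_nW_p(u),\qquad v\ge\ell_n+J_nW_q(v),\qquad u-\ell_n\le B',$$

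with $B'>0$. We claim that

$$u-v\le DB'/(1+B').\tag{I1}$$

We may assume $d=u-v>0$. We have $W_p(u)\le W_q(v+d-D)$. If $d>D$ this would give $u\le v$, so $d\le D$. Since $e^uW_q(u)$ increases, $W_p(u)\le e^{D-d}W_q(v)$.

The number $b=u-\ell_n\ge d$ therefore satisfies $b\le e^{D-d}(b-d)$. It follows that $e^{d-D}\le1-d/b\le e^{-d/B'}$, which is Eq.I1.

*Consequences.* Let $p$ be a subsolution and $q$ a supersolution. Then $q\ge\ell$, so $D=\sup_n(p_n-q_n)^+$ is finite. Eq.I1 with $u=p_n$ and $v=q_n$ forces $D=0$. Hence $p\le q$, and the solution is unique.

Eq.7 follows from Eq.I1 with $p=t$, $q=t^{(i)}$, $u=t_n$ and $v=t_n^{(i+1)}$.

Adding a constant to $\tilde t$ leaves $W_{\tilde t}(\tilde t_n)$ unchanged. So $\tilde t+\inf r$ is a subsolution and $\tilde t+\sup r$ is a supersolution, whenever these constants are finite. This proves Eq.8.

*Monotonicity.* The ratio $C_n/n$ is the mean of $(\cos\theta)^{|i-j|}$ over independent uniform $i,j\in\{1,\dots,n\}$. For $1\le d\le n$, the probability that $|i-j|\ge d$ is $(1-d/n)(1-(d-1)/n)$, which increases with $n$. So $C_n/n$ is nonincreasing and $J_n$ is nondecreasing. If $e^{2V_1/T}\ge2$, then $\ell_n$ is nondecreasing too, and so is $t_n$ by Eq.10.

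## APPENDIX II

Let $q=e^{u/2}$ and $\sigma(u)=\mathrm{erfc}(q/2)$. This is $P(\ln\tau>u)$ for $\tau=2N^2$, with $N$ a standard normal variable. For this distribution $\langle e^{-t/\tau}\rangle=e^{-\sqrt t}$. Hence

$$K\sigma(u)=\langle\varphi(q^2/\tau)\rangle=q^{-2}\int_0^{q^2}e^{-\sqrt t}\,dt=\frac{2[1-(1+q)e^{-q}]}{q^2}.$$

We prove that for all $u$,

$$-\ln\sigma<\rho_0\Big(\frac1{K\sigma}-1\Big),\qquad\rho_0=\frac{3}{2\sqrt\pi}.\tag{II1}$$

*Left side.* Put $a=\pi^{-1/2}$. For a polynomial $P$ that is positive on $[0,\infty)$ with $P(0)=a$, consider

$$E(q)=\mathrm{erfc}(q/2)-ae^{-q^2/4}/P(q).$$

It vanishes at 0 and at $\infty$, and $E'$ has the sign of $P'+qP/2-P^2$.

For $P=a+q/2$ this expression is $1/2-a^2-aq/2$. For $P=a+a^2q+q^2/25$ it is

$$\Big(\frac2{25}+\frac a2-2a^3\Big)q+\Big(\frac{a^2}2-a^4-\frac{2a}{25}\Big)q^2-\frac{4a^2-1}{50}q^3-\frac{q^4}{625}.$$

The two parentheses equal $0.0029\ldots$ and $0.012\ldots$, and $4a^2>1$. In both cases $E'$ therefore changes sign once on $q>0$, from positive to negative.

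So $E\ge0$, that is, $d(-\ln\sigma)/dq\le P$. Integrate and divide by $\rho_0=3a/2$. Since $1/(6a)<3/10$, $a/3<7/36$ and $2/(225a)<1/60$,

$$1-\frac{\ln\sigma}{\rho_0}<\min\Big\{1+\frac{2q}3+\frac{3q^2}{10},\;Q(q)\Big\},\qquad Q=1+\frac{2q}3+\frac{7q^2}{36}+\frac{q^3}{60}.\tag{II2}$$

*Right side.* For $q\ge5$ we have $1/K\sigma>q^2/2>1+2q/3+3q^2/10$.

For $q\le5$ we use $e^qK\sigma=\sum_{j\ge0}2q^j/(j+2)!$, which gives

$$e^q(1-QK\sigma)=\sum_{j\ge3}d_j\frac{q^j}{j!},\qquad d_j=\frac{11}{18}-\frac{2}{(j+1)(j+2)}-\frac{4}{3(j+1)}-\frac j{30}.$$

The sequence $d_j$ is concave, starts at $d_3=7/90$, and tends to $-\infty$. So it changes sign once. Let $j_0$ be the index of its first negative term. The series divided by $q^{j_0}$ is then decreasing in $q$. It is positive at $q=5$, because $Q(5)<25/2<1/K\sigma$ there.

Hence $1/K\sigma>Q$ on $(0,5]$. Together with Eq.II2, these bounds prove Eq.II1.

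## APPENDIX III

We prove Theorem 2. The function $f_y$ is smooth and strictly increasing on $[0,\infty)$, with $f_y'(0)=0$, and it decreases with $y$. Its positive fixed points are the numbers $G(x)$ with $Y(x)=y$, and its slope at such a point is $h(x)$. There are at most two of them, and $f_y(v)\ge v$ between them.

**1. Two lemmas.**

*Lemma A. A bounded nonincreasing solution of $S=f_y(KS)$ with $S(+\infty)>0$ is constant.*

Both limits $S(\pm\infty)$ are positive fixed points, and $KS$ lies between them. Hence $S\ge KS$. On the other hand,

$$\int(KS-S)\,du=\langle Z\rangle\,[S(-\infty)-S(+\infty)].$$

Since $\langle Z\rangle>0$, the two limits are equal. ∎

*Lemma B. Let $f$ be strictly increasing and $C^1$ on $[0,m]$, with $f'(0)<1$ and $f'(m)<1$. Let $S_1,S_2$ be continuous, strictly decreasing and zero at $+\infty$, with $S_2(-\infty)\le S_1(-\infty)=m$. If $S_1\ge f(KS_1)$ and $S_2\le f(KS_2)$, then $S_2$ is a translate of $S_1$.*

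We use the sliding method [12]. Put $D_d(u)=S_2(u)-S_1(u-d)$, and fix $d_0$ with $D_{d_0}(0)>0$. Choose $\kappa<1$ and $\delta>0$ such that $f'\le\kappa$ on $[0,\delta]\cup[m-\delta,m]$. Choose $u_0>0$ such that $KS_2(u_0)\le\delta$ and $KS_1(-u_0-d_0)\ge m-\delta$.

For $d\ge d_0$ and $|u|\ge u_0$, the mean value theorem gives $D_d(u)\le\kappa[KD_d(u)]^+$. So if $D_d\le0$ on $[-u_0,u_0]$, then $\sup D_d^+\le\kappa\sup D_d^+$, and $D_d\le0$ everywhere.

The maximum of $D_d$ on $[-u_0,u_0]$ is continuous in $d$. It is positive at $d_0$ and negative for large $d$. Take $d$ where it is zero, and let it be attained at $u_1$. Then $D_d\le0$ everywhere, while the strict monotonicity of $f$ gives $KD_d(u_1)\ge0$. As $Z$ has a positive density, $D_d\equiv0$. ∎

**2. Existence.** For $x>0$ let $u_T(x)=t_{\lceil xn_0\rceil}$. By Eq.6, $u_T/L=xW_t(u_T)+o(1)$. Since $t_n$ is nondecreasing,

$$\Phi(0)G(x)+o(1)\le W_t(u_T)\le1+o(1).$$

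By Helly's selection theorem, every sequence $T\to0$ has a subsequence along which $u_T/L\to y>0$ and $S_T(u_T+u)\to S(u)$ for all $u$. Dominated convergence gives $KS_T(u_T+u)\to KS(u)$.

Now divide the right-hand inequality of Eq.10 by $L$. A string of reduced length $x'$ is eventually slower than $u_T+u$ if $x'KS(u)>y$, and is eventually not slower if $x'KS(u)<y$. Summing over lengths,

$$S=f_y(KS),\qquad y=xKS(0),\qquad S(0)=G(x).\tag{III1}$$

Apply this with $x=k+1$. The limit $S(-\infty)$ is a positive fixed point, so it equals $G(x_c)$ for some $x_c$ with $Y(x_c)=y$. We claim that $x_c\le x_*$.

If not, choose $x\in(x_*,x_c)$ and pass to a further subsequence to obtain a limit $(y',S')$ centered at $u_T(x)$. Since $S\le G(x_c)<G(x)=S'(0)$, we must have $u_T(k+1)-u_T(x)\to\infty$. Consequently $y'\le y$, and $S'\ge S(0)>0$ everywhere. Lemma A makes $S'$ constant. Eq.III1 then gives $y'=Y(x)>Y(x_c)=y$, a contradiction.

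Thus $x_c\le x_*<k+1$, so $S$ is not constant. By Lemma A, $S(+\infty)=0$. Every subsequential limit centered at $u_T(k+1)$ is therefore a front.

**3. The bound and uniqueness.** Define $x_0<x_*$ by $h(x_0)=\rho_0$, and put $S_0=G(x_0)\sigma$. Since $-(\ln G)'=h(x)/x$ is nondecreasing,

$$G(x_0/v)\le G(x_0)e^{-\rho_0(1/v-1)}\qquad(0<v\le1).$$

Taking $v=K\sigma$ and using Eq.II1, we obtain $f_{Y(x_0)}(KS_0)<S_0$.

Suppose a front had $x_c\ge x_0$. Then $Y(x_c)\ge Y(x_0)$, so $S\le f_{Y(x_0)}(KS)$, and also $S(-\infty)\le G(x_0)$. By Lemma B, $S$ would be a translate of $S_0$, which contradicts the strict inequality. Hence $\rho\equiv h(x_c)<\rho_0<1$.

If two fronts have critical lengths $x_c\le x_c'$, Lemma B with $f=f_{Y(x_c)}$ shows that they are translates. In particular $x_c=x_c'$.

The function $M$ is strictly convex, with $M(0)=1$ and $M(1^-)=\infty$. So $\rho M(\lambda)=1$ has exactly one root $\beta\in(0,1)$. Moreover $M'(\beta)>0$, $\rho M<1$ on $[0,\beta)$, and $\beta$ decreases with $\rho$. Finally $M(1/2)=1/\rho_0$, so $\beta>1/2$.

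**4. Tails.** We first note a maximum principle. Suppose that a bounded function $U$ obeys $U\le\kappa KU$ on a half-line, where $\kappa<1$ and $\kappa M(\lambda)\le1$. Suppose also that $U\le Ce^{\lambda u}$ off that half-line. Then $D=U-Ce^{\lambda u}$ obeys $D\le\kappa KD$ on the half-line. So $\sup D^+\le\kappa\sup D^+$, and $U\le Ce^{\lambda u}$ everywhere.

Since $f_y'(0)=0$, this applies to $S$ near $+\infty$ with $\lambda=-1/2$. Thus $KS\le Ce^{-u/2}$, and Eq.14 gives $e^{s(x)}\le Cx^2$. It follows that $e^uKS(u)\to\int_{x_c}^\infty ge^s\,dx<\infty$ as $u\to\infty$. With Eq.14, this is the second half of Eq.16.

For the first half put $U=G(x_c)-S$. Taylor's theorem gives

$$U=\rho KU+\zeta,\qquad|\zeta|\le C(KU)^2.\tag{III2}$$

The maximum principle, with $\kappa$ slightly above $\rho$, gives $U\le C_\lambda e^{\lambda u}$ for each $\lambda\in(0,\beta)$. Hence $\hat\zeta(\lambda)=\int e^{-\lambda u}\zeta\,du$ is analytic for $0<\mathrm{Re}\,\lambda<2\beta$, and $e^{-\beta u}\zeta$ decays exponentially at both ends.

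We use the key renewal theorem on the line [13]. Let $\Sigma_j$ be a random walk from 0 whose steps have a density and a finite mean $\mu>0$. If $\psi$ is continuous and decays exponentially at both ends, then $\sum_{j\ge0}\langle\psi(u+\Sigma_j)\rangle\to\mu^{-1}\int\psi$ as $u\to-\infty$.

Iterating Eq.III2 gives $U=\sum_{j\ge0}\rho^jK^j\zeta$. As in Goldie's method [14], take steps $-Z$ with the probability weight $\rho e^{-\beta Z}$. Their mean is $\rho M'(\beta)>0$. With $\psi=e^{-\beta u}\zeta$ we obtain

$$e^{-\beta u}U(u)\to A=\frac{\hat\zeta(\beta)}{\rho M'(\beta)}\qquad(u\to-\infty).$$

To exclude $A=0$ we use an argument of the type in Ref. 15. For $0<\lambda<\beta$,

$$\hat U(\lambda)=\frac{\hat\zeta(\lambda)}{1-\rho M(\lambda)}.$$

If $A=0$, the right side is analytic near every real $\lambda\in(0,1)$. The Laplace transform of a nonnegative function is singular at a finite real endpoint of its strip of convergence [16]. So the identity would hold on all of $(0,1)$.

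Now let $\lambda\uparrow1$. The right side tends to zero, because $M\to\infty$ while $\hat\zeta$ stays bounded (recall $2\beta>1$). But $\hat U(\lambda)\ge U(0)/\lambda\ge U(0)>0$. Hence $A>0$. Since $U(s(x))\sim g(x_c)(x-x_c)$, Eq.16 follows.

**5. Dependence on $k$.** The bounds $1/(1+v)<\varphi(v)\le2/(2+v)$ give $1<\Phi(u)+\Phi(-u)\le4/3$. Multiply Eq.14 by $g(x)$, integrate over $x>x_c$, and symmetrize the double integral. The result is Eq.17.

The mean of $g$ conditioned on $x>x_c$ is $k+\rho$. Jensen's inequality and Eq.17 thus give $x_c\le2(k+1)/3$. Since $\ln v>2(v-1)/3$ for $v$ slightly above 1, the first integral in Eq.12, taken at $x_c$, diverges as $k\to\infty$. So $\rho\to0$ and $\beta\to1$.

It remains to prove monotonicity. Let $k_2>k_1$, and label the corresponding quantities by 1 and 2. Suppose $h_1(x)=h_2(x')$. Eq.12 first gives $x'>x$. Writing its first integrand as $v^{k-x-1}e^{-x(v-1-\ln v)}$, we then get $k_2-x'>k_1-x$.

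Now $d\ln h/d\ln x=k-x+h$. So wherever the curves $H_i(r)=h_i(x_{c,i}e^r)$ meet, $H_2$ has the larger slope. If $\rho_2\ge\rho_1$, it follows that $H_2>H_1$ for all $r>0$.

The normalized fronts $\sigma_i=S_i/S_i(-\infty)$ solve $\sigma_i=F_i(K\sigma_i)$, where

$$F_i(v)=\exp\Big[-\int_0^{\ln(1/v)}H_i(r)\,dr\Big].$$

We would then have $F_2<F_1$ on $(0,1)$, and hence $\sigma_2<F_1(K\sigma_2)$. This contradicts Lemma B with $f=F_1$. Therefore $\rho_2<\rho_1$ and $\beta_2>\beta_1$.

## APPENDIX IV

We prove Theorem 3. Write $y_c=Y(x_c)$.

**1. Barriers.** Let $p=\lfloor x_cn_0\rfloor+2$, so that $\epsilon<x_p-x_c\le2\epsilon$. Take the trial sequence

$$\tilde t_n=Ly_c+s(x_n)\quad(n\ge p),\qquad\tilde t_n=\tilde t_p-L[Y(x_p)-Y(x_n)]\quad(n<p).$$

Eqs.6 and 16 give, uniformly in $n$,

$$\tilde t_n-\ell_n=LY(\min(x_n,x_c))+O(1/T).\tag{IV1}$$

We shall show that

$$x_nW_{\tilde t}(\tilde t_n)=Y(\min(x_n,x_c))+O(\epsilon).\tag{IV2}$$

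By Eq.6 the residual is then $O(1/T)$, and Eq.8 yields Eqs.18 and 19.

Because $x_c<x_*$, we have $Y'\ge c>0$ on $[0,x_p]$ at low $T$. Hence $\tilde t_{n+1}-\tilde t_n\ge cL\epsilon\ge1$ for $n<p$. Also $g_j\le C\epsilon$, and $g$ has bounded variation.

*Case $n<p$.* The sequence $\tilde t$ increases, so

$$\Big|W_{\tilde t}(\tilde t_n)-\sum_{j>n}g_j\Big|\le\sum_jg_je^{-|\tilde t_j-\tilde t_n|}.$$

The terms with $j\le p$ sum to $O(\epsilon)$, by the spacing just noted.

For $j>p$ the exponential is at most $e^{s(x_p)-s(x_j)}$. By Eq.16 this is at most $C(j-p+1)^{-1/\beta}$ when $x_j\le x_c+1$, and at most $C\epsilon^{1/\beta}$ otherwise. As $\beta<1$, these terms also sum to $O(\epsilon)$.

Finally $\sum_{j>n}g_j=G(x_n)+O(\epsilon)$, which proves Eq.IV2 in this case.

*Case $n\ge p$.* The terms $j<p$ contribute at most $C\epsilon\,e^{s(x_p)-s(x_n)}\le C\epsilon/x_n$.

The other terms form a Riemann sum for the integral in Eq.14, whose value is $y_c/x_n$. Its integrand is $g\phi_n$, where $\phi_n(x)=\Phi(s(x_n)-s(x))$ increases from $\phi_n(x_c)=0$.

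We have $\phi_n(x)\le Cx/x_n$. This follows from $\phi_n\le1$ if $x_n\le x_c+1$, and from $\phi_n\le e^{s(x)-s(x_n)}$ and Eq.16 otherwise. After an integration by parts, the total variation of $g\phi_n$ is at most $2\int|g'|\phi_n\,dx\le C/x_n$. The Riemann sum therefore has error $O(\epsilon/x_n)$. This completes the proof of Eq.IV2.

**2. Superposition.** By steps 2 and 3 of Appendix III, $S_T(\ln\nu_0\tau_\alpha+u)$ converges to the normalized front as $T\to0$, with no need for a subsequence. Eq.10 then gives

$$\tau_L(\lceil xn_0\rceil)/\tau_\alpha\to e^{s(x)}\qquad(x>x_c).$$

The probability densities $n_0w_{\lceil xn_0\rceil}$ converge to $w(x)$ pointwise, and hence in $L^1$.

Each Debye factor in Eq.4 equals $1/[2\cosh\ln\omega\tau_L(n)]$. This is bounded and Lipschitz in $\ln\tau_L(n)$, uniformly in $\omega$. By dominated convergence, the terms $n\ge p$ converge to $X(\Omega)$ uniformly in $\Omega$.

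For $n,j<p$, Eq.18 gives $|t_n-t_j|\ge L\epsilon(c|n-j|-C)$. So each unit interval contains a bounded number of these $t_n$. Since $w_n\le C\epsilon$, they contribute $O(\epsilon)$ at every frequency. This proves Eq.20.

As $\Omega\to0$, $X(\Omega)/\Omega\to\int_{x_c}^\infty we^s\,dx$, which is finite by Eq.16.

For large $\Omega$, let $F(u)$ be the integral of $w$ over $\{x>x_c:s(x)\le u\}$. By Eq.16, $F(u)\sim A'e^{\beta u}$ as $u\to-\infty$ for some $A'>0$, and $F\le Ce^{\beta u}$ everywhere. Integration by parts and dominated convergence give

$$\Omega^\beta X(\Omega)=\int\Omega^\beta F(r-\ln\Omega)\frac{\sinh r}{2\cosh^2r}\,dr\to\frac{\pi\beta A'}{2\cos(\pi\beta/2)}>0.$$

**3. Excess wing.** The $n$th term of the left side of Eq.21 is

$$\frac2\pi\,w_n\big[\arctan\omega(x')\tau_L(n)-\arctan\omega(x'')\tau_L(n)\big].$$

For $n=\lceil xn_0\rceil$, Eq.18 gives $t_n/L\to Y(\min(x,x_c))$. Since $Y$ increases strictly on $[0,x_c]$, the bracket tends to $\pi/2$ for $x'<x<x''$ and to 0 outside $[x',x'']$. Dominated convergence gives Eq.21.
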